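\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathbb T}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The failure of the symplectic $d\delta$-lemma]{The failure of the $d\delta$-lemma on transversely symplectic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we compute the failure of the symplectic $d\delta$-lemma in every degree, on an arbitrary transversely symplectic foliation. No Lefschetz, compactness or finiteness hypothesis is needed. Up to an acyclic summand, the basic complex is determined by the Jordan blocks of the Lefschetz operator on basic cohomology.

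We then determine which failures occur on closed symplectic manifolds of dimension $2n\geq4$ and on compact $K$-contact manifolds of dimension $2n+1$. The Jordan blocks that violate the Hard Lefschetz property can be prescribed arbitrarily, subject only to Poincar\'e duality and to $[\omega]^n\neq0$. The manifolds can be taken simply connected when none of these blocks begins in degree one.
\end{abstract}
\maketitle

\section{Introduction}

Symplectic Hodge theory studies the exterior differential $d$ together with its symplectic adjoint $\delta$, see Brylinski \cite{Br88}. Mathieu \cite{Ma95} and Yan \cite{Ya96} showed that the existence of harmonic representatives is governed by the Lefschetz maps
\begin{equation}\label{lef}
L^{n-k}:H^k\longrightarrow H^{2n-k},\qquad [\alpha]\mapsto[\omega^{n-k}\wedge\alpha].
\end{equation}
Merkulov \cite{Me98} and Guillemin \cite{Gu01} proved that, on a closed symplectic manifold, these maps are all isomorphisms exactly when the $d\delta$-lemma
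\[
\im d\cap\ker\delta=\im d\delta=\im\delta\cap\ker d
\]
holds. A numerical criterion was later found by Angella and Tomassini \cite{AT15}.

Fern\'andez, Mu\~noz and Ugarte \cite{FMU04} truncated this equivalence. The maps \eqref{lef} are isomorphisms for $k\leq s$, which is the $s$-Lefschetz property, if and only if the first equality holds through degree $s+1$ and the second through degree $s$. Lin \cite[Theorem 4.8]{Li16} extended their theorem to the basic forms of any transversely symplectic foliation; see also Ra\'zny \cite{Ra16}.

These theorems stop at the first degree where \eqref{lef} is not an isomorphism. They do not say what happens beyond it, or which failures are possible. Concerning the second question, simply connected examples that are $s$-Lefschetz but not $(s+1)$-Lefschetz were constructed in \cite{FMU07} for even $s\geq2$ and for $s=3$. Lin \cite{Li16} obtained $K$-contact examples from them for even $s$. Other work treats particular constructions or families, such as symplectic sums \cite{Go95}, blow-ups \cite{Ca07} and, recently, nilmanifolds attached to quivers \cite{Zh26}.

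In the present paper we answer both questions. Let $\sK^k$ and $\sC^k$ be the kernel and cokernel of \eqref{lef} on basic cohomology. For any transversely symplectic foliation of codimension $2n$, and in each degree $k\leq n$, we prove that
\begin{align*}
(\im d\cap\ker\delta)/\im d\delta&\ \cong\ \sC^{k-1}\oplus\sK^{k-2}\oplus\sC^{k-3}\oplus\cdots,\\
(\im\delta\cap\ker d)/\im d\delta&\ \cong\ \sK^k\oplus\sC^{k-1}\oplus\sK^{k-2}\oplus\cdots
\end{align*}
(Theorem \ref{formula}). Lin's theorem is the case where the right hand sides vanish. It also follows that his identities need only be tested in the two top degrees, and in a single degree when Poincar\'e duality holds. The formulas come from a splitting of the basic complex into an acyclic part and zigzags, one for each Jordan block of $L$ on basic cohomology (Theorem \ref{structure}).

Our main result, Theorem \ref{main}, is that \emph{every} collection of non-Lefschetz Jordan blocks allowed by Poincar\'e duality and by $[\omega]^n\neq0$ is the exact collection of such blocks of a closed symplectic $2n$-manifold, and of a compact $K$-contact $(2n+1)$-manifold. This holds for all $n\geq2$. We know of no earlier realization theorem of this kind. As applications, we characterize the possible sequences of $d\delta$-defects, and we obtain simply connected manifolds on which \eqref{lef} fails in any given set of degrees between $2$ and $n-1$, with kernels of any given dimensions.

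The algebraic part of the paper is close to earlier work. The splitting into indecomposables goes back to Mathieu \cite{Ma95}, and the word zigzag is borrowed from the complex analogue \cite{St21}. For symplectic manifolds, the two formulas can also be extracted from the exact triangles of Tsai, Tseng and Yau \cite{TTY16}. We give a direct proof valid for all foliations.

The geometric part uses the Liouville domains with disconnected boundary of Massot, Niederkr\"uger and Wendl \cite{MNW13} as necks, along which closed symplectic manifolds are joined. Closing up such a domain is the idea behind Etnyre's example in \cite{ABW10}, and high dimensional caps are due to Lazarev \cite{La20} and to Conway and Etnyre \cite{CoE20}. We need caps with prescribed cohomology. We get them by combining Lazarev's method with surgery in the style of \cite{BCS14}, and with the insertion of local models into Donaldson submanifolds, in the spirit of Gayet \cite{Ga19}. The unwanted classes created by the necks are then removed by blowing up, following an idea of Cavalcanti \cite{Ca07}.

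The paper is arranged as follows. Section \ref{s2} reviews transverse symplectic Hodge theory, and Section \ref{s3} proves the formulas above. Section \ref{s4} states the results from symplectic topology that we use. Section \ref{s5} constructs the necks, Section \ref{s6} computes the effect of a blow-up, and Section \ref{s7} proves the realization theorem.

\section{Review of transverse symplectic Hodge theory}\label{s2}

Cohomology has real coefficients throughout. A \emph{transversely symplectic foliation} $(M,\mathcal F,\omega)$ of codimension $2n$ is a foliation with a closed two form whose kernel at each point is the tangent space of the leaf. Examples are a symplectic manifold foliated by points, and the Reeb foliation of a contact form $\eta$ with $\omega=d\eta$. We write $\Omega^*$ for the basic forms and $H_B^*$ for their cohomology.

We recall some facts from \cite[Section 3]{Li16}. On $\Omega^*$ there are operators $L=\omega\wedge$, $\Lambda$ and $\delta$ of degrees $2$, $-2$ and $-1$. The commutator $[\Lambda,L]$ is multiplication by $n-k$ on $\Omega^k$, and
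\begin{equation}\label{comm}
\begin{gathered}
[d,L]=[\delta,\Lambda]=0,\qquad [d,\Lambda]=\delta,\qquad[\delta,L]=d,\\
d^2=\delta^2=d\delta+\delta d=0 .
\end{gathered}
\end{equation}
In particular $d\delta$ commutes with $L$ and $\Lambda$. A form is \emph{primitive} if $\Lambda$ kills it. A nonzero primitive form $e$ has degree $j\leq n$, and $L^re\neq0$ exactly for $0\leq r\leq n-j$. The $sl_2$-module $\Omega^*$ is a direct sum of irreducible modules of the form $\R[L]e$, so it is semisimple. Finally, there is an involution $\star:\Omega^k\to\Omega^{2n-k}$ with $\delta=\pm\star d\,\star$.

For $p\leq q$ of the same parity, the \emph{block} $J[p,q]$ is the graded $\R[L]$-module with basis $v,Lv,\dots,L^rv$, where $\deg v=p$, $r=(q-p)/2$ and $L^{r+1}v=0$. The module $H_B^*$ is a direct sum of blocks. The multiplicity of $J[p,q]$ is the cardinal number
\[
m_{p,q}=\dim\,(\ker L\cap L^rH_B^p)/(\ker L\cap L^{r+1}H_B^{p-2}).
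\]

\begin{definition}
The block $J[p,q]$ is \emph{low}, \emph{centered} or \emph{high} according as $p+q$ is less than, equal to or greater than $2n$. Its \emph{reflection} is $J[2n-q,2n-p]$. For $0\leq k\leq n$, we denote by $\sK^k$ and $\sC^k$ the kernel and cokernel of $L^{n-k}:H_B^k\to H_B^{2n-k}$. For $k<0$ they are zero.
\end{definition}

The block $J[p,q]$ contributes one dimension to $\sK^k$ if
\begin{equation}\label{contrib}
k\equiv p \pmod 2,\qquad p\leq k\leq q<2n-k,
\end{equation}
and nothing otherwise. Its reflection contributes to $\sC^k$ under the same condition. Only low blocks can satisfy \eqref{contrib}, and the Hard Lefschetz property says that all blocks are centered.

\section{The $d\delta$-lemma without the Lefschetz property}\label{s3}

In this section $(M,\mathcal F,\omega)$ is any transversely symplectic foliation of codimension $2n$. A \emph{submodule} of $\Omega^*$ is a graded subspace preserved by $L$, $\Lambda$ and $d$, and hence by $\delta$.

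\begin{definition}
Let $0\leq a\leq b\leq n$. A \emph{zigzag} on $[a,b]$ is a submodule $\bigoplus_{j=a}^b\R[L]e_j$, where $e_j$ is a nonzero primitive $j$-form, the indices are alternately called \emph{sinks} and \emph{sources}, and
\[
de_j=0\ \text{ for a sink},\qquad de_j=e_{j+1}+Le_{j-1}\ \text{ for a source}.
\]
Here $e_{a-1}=e_{b+1}=0$. The zigzag has type $I^-[a,b]$ if $a$ is a sink. It has type $I^+[a,b]$ if $a$ is a source, which we allow only when $a<b$.
\end{definition}

\begin{lemma}\label{zig}
Put $q=b-1$ if $b-a$ is odd, and $q=2n-b$ if $b-a$ is even. Let $A$ and $A'$ be the sums of the spaces $\R[L]e_j$ over the sources and over the sinks respectively.
\begin{enumerate}
\item[a)] For $I^-[a,b]$, the map $d:A\to A'$ is injective and the cohomology is $J[a,q]$.
\item[b)] For $I^+[a,b]$, the map $d:A\to A'$ is surjective and the cohomology is the reflection of $J[a,q]$.
\end{enumerate}
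This gives a bijection between types of zigzags and blocks $J[p,p']$ with $0\leq p\leq p'\leq2n$.
\end{lemma}

\begin{proof}
Let $x=\sum f_j(L)e_j\in A$ be nonzero, with $\deg f_j\leq n-j$, and let $j$ be the least index with $f_j\neq0$. If $j>a$, then $dx$ has the nonzero component $Lf_j(L)e_{j-1}$.

In case a) every source exceeds $a$, so $d$ is injective. Its cokernel is generated by $e_a$, because $e_{j+1}\equiv-Le_{j-1}$ modulo $\im d$ for each source $j$. In case b) the same congruence shows inductively that $d$ is onto, and the first paragraph shows that $\ker d$ projects injectively to $\R[L]e_a=J[a,2n-a]$. So the cohomology is a single block, which begins in degree $a$ in case a) and ends in degree $2n-a$ in case b). Its dimension is
\[
\sum_{j=a}^b(-1)^{j-a}(n-j+1)=\frac{q-a}2+1 .
\]
This proves a) and b). As $b$ runs through $a,\dots,n$, the number $q$ takes each of the values $a,a+2,\dots,2n-a$ once, the last one for $b=a$. The bijection follows.
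\end{proof}

\begin{theorem}\label{structure}
The basic complex is a direct sum of submodules $F\oplus\bigoplus_\mu I_\mu$, where $F$ is free over the exterior algebra on $d$ and $\delta$, and each $I_\mu$ is a zigzag. The multiplicity of each type of zigzag equals the multiplicity in $H_B^*$ of the corresponding block.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We split off $F$. Choose an $sl_2$-complement $G$ to $\ker d\delta$, and an $sl_2$-equivariant projection $\rho$ of $\Omega^*$ onto $\im d\delta=d\delta G$. Put
\[
F=G+dG+\delta G+d\delta G,\qquad \Omega'=\{x:\rho x=\rho dx=\rho\delta x=\rho d\delta x=0\}.
\]
Both are submodules by \eqref{comm}. For $x=g_0+dg_1+\delta g_2+d\delta g_3$, the map
\[
G^4\to(d\delta G)^4,\qquad (g_0,g_1,g_2,g_3)\mapsto(\rho d\delta x,\rho\delta x,\rho dx,\rho x)
\]
is triangular, with the isomorphisms $\pm d\delta$ on the diagonal. Hence the sum defining $F$ is direct and $\Omega^*=F\oplus\Omega'$. On $\Omega'$ we have $d\delta=\rho d\delta=0$.

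\textbf{Step 2.} We decompose $\Omega'$. Let $\alpha\in\Omega'$ be primitive of degree $j$. Since $L^{n-j+1}d\alpha=0$, we have $d\alpha=\partial_+\alpha+L\partial_-\alpha$ with $\partial_\pm\alpha\in\Omega'$ primitive of degree $j\pm1$. Then $\delta\alpha=-\Lambda d\alpha=-(n-j+1)\partial_-\alpha$. As $d\delta\alpha=0$, the form $\partial_-\alpha$ is closed, and therefore so is $\partial_+\alpha$.

Let $\mathcal Z^j$ be the space of closed primitive $j$-forms in $\Omega'$, and let $\mathcal S^j$ be a complement to it among the primitive $j$-forms in $\Omega'$. The maps $\partial_\pm$ define two representations of quivers of type $A_{n+1}$,
\[
\mathcal Z^0\leftarrow\mathcal S^1\rightarrow\mathcal Z^2\leftarrow\cdots,\qquad
\mathcal S^0\rightarrow\mathcal Z^1\leftarrow\mathcal S^2\rightarrow\cdots .
\]
Every representation of such a quiver, of any dimension, is a direct sum of interval representations. This is Gabriel's theorem together with \cite{RT74}. No interval consists of a single vertex $\mathcal S^j$, since $d$ is injective on $\mathcal S^j$. Thus each interval generates a zigzag, and $\Omega'$ is the direct sum of these zigzags. Since $F$ is acyclic, the statement on multiplicities follows from Lemma \ref{zig}.
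\end{proof}

Centered blocks correspond to the summands $I^-[a,a]$, on which $d=\delta=0$. They play no part in the $d\delta$-lemma, whose failure is measured by
\[
\sD^k=\frac{\im d\cap\ker\delta\cap\Omega^k}{d\delta\,\Omega^k},\qquad
\sD_\star^k=\frac{\im\delta\cap\ker d\cap\Omega^k}{d\delta\,\Omega^k}.
\]
The operator $\star$ identifies $\sD^k_\star$ with $\sD^{2n-k}$.

\begin{theorem}\label{formula}
For $0\leq k\leq n$ there are linear isomorphisms
\[
\sD^k\cong\bigoplus_{i\geq0}\left(\sC^{k-1-2i}\oplus\sK^{k-2-2i}\right),\qquad
\sD^k_\star\cong\sD^{2n-k}\cong\sK^k\oplus\sD^k .
\]
\end{theorem}

\begin{proof}
All the spaces involved are additive over the decomposition of Theorem \ref{structure}, and they vanish for $F$. So we may compare dimensions on one zigzag. There $d\delta=0$, so $\sD^l$ is the space of exact elements of degree $l$. Note that $\R[L]e_j$ is nonzero in degree $l$ exactly when $j\equiv l\pmod 2$ and $j\leq\min(l,2n-l)$. Note also that, for $q$ as in Lemma \ref{zig}, the block $J[a,q]$ satisfies \eqref{contrib} in degree $i$ exactly when $i\equiv a\pmod 2$ and $a\leq i<b$.

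For $I^-[a,b]$, it follows that all $\sC^i$ vanish, and that $\dim\sK^i$ is $1$ if $i+1$ is a source and $0$ otherwise. Since $d$ is injective on $A$, the dimension of $\sD^k$ is the number of sources among $k-1,k-3,\dots$. Likewise, the dimension of $\sD^{2n-k}$ is the number of sources among $k+1,k-1,\dots$.

For $I^+[a,b]$, all $\sK^i$ vanish, and $\dim\sC^i$ is $1$ if $i+1$ is a sink and $0$ otherwise. Since $d$ maps onto $A'$, both $\dim\sD^k$ and $\dim\sD^{2n-k}$ equal the number of sinks among $k,k-2,\dots$. In both cases these are the asserted dimensions.
\end{proof}

\begin{corollary}\label{onedegree}
Let $0\leq s\leq n-1$.
\begin{enumerate}
\item[a)] The foliation is transversely $s$-Lefschetz if and only if $\sD^{s+1}=0$ and $\sD^s_\star=0$. In that case $\sD^k=0$ for $k\leq s+1$ and $\sD^k_\star=0$ for $k\leq s$.
\item[b)] If $\dim H_B^k=\dim H_B^{2n-k}<\infty$ for all $k$, then
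\[
\dim\sD^{s+1}=\dim\sD^s_\star=\dim\sK^0+\dots+\dim\sK^s .
\]
So the $s$-Lefschetz property is equivalent to the identity $\im d\cap\ker\delta=\im d\delta$ in degree $s+1$ alone.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{formula}, $\sD^{s+1}\oplus\sD_\star^s\cong\bigoplus_{k\leq s}(\sK^k\oplus\sC^k)$, which gives a). In b) we have $\dim\sK^k=\dim\sC^k$ for all $k$.
\end{proof}

\section{Review of Weinstein domains and Donaldson submanifolds}\label{s4}

A \emph{Liouville domain} is a compact manifold with a one form $\lambda$ such that $d\lambda$ is symplectic and the vector field dual to $\lambda$ points outward along the boundary. Then $\lambda$ restricts to a contact form on the boundary. For Weinstein domains and cobordisms we refer to \cite{CE12}. Contact structures are cooriented. An almost contact structure on $Y$ is regarded as a complex structure on $TY\oplus\R$. A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

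\begin{theorem}[Eliashberg, {\cite[Theorem 13.1]{CE12}}]\label{eli}
Let $C$ be a compact almost complex cobordism of dimension $2N\geq6$, built on $\partial_-C$ from handles of index at most $N$. Suppose that $\partial_-C$ is empty, or carries a contact structure in the induced almost contact class. Then $C$ has a Weinstein structure, in the given almost complex homotopy class, which induces that contact structure.
\end{theorem}

\begin{theorem}[{\cite[Chapters 11 and 13]{CE12}}]\label{stein}
The completion of a Weinstein domain of dimension $2N$ is symplectomorphic to a properly embedded complex submanifold of $\C^{2N+1}$, equipped with the restriction of the standard form.
\end{theorem}

This combines the existence of a Stein structure, the embedding theorem for Stein manifolds, and the Eliashberg--Gromov theorem that the symplectic structure does not depend on the complete exhausting plurisubharmonic function.

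\begin{theorem}[Lazarev, {\cite[Theorem 1.8]{La20}}]\label{laz}
Let $\xi_1,\xi_2$ be contact structures on a closed connected manifold $Y$ of dimension at least $5$, homotopic as almost contact structures. Then there are smoothly trivial Weinstein cobordisms with negative ends $(Y,\xi_1)$ and $(Y,\xi_2)$ whose positive ends are contactomorphic.
\end{theorem}

We call a symplectic manifold \emph{rational} if its symplectic class is rational. Let $X$ be closed and rational of dimension $2m$. Rescale $\omega$ so that it is the curvature form of a Hermitian line bundle $\mathcal L$, and fix a compatible almost complex structure, with metric $g$. Sections $s_k$ of $\C^r\otimes\mathcal L^k$ are \emph{asymptotically holomorphic} if, in the metric $kg$, they are uniformly $C^2$-bounded and $\bar\partial s_k$ is $O(k^{-1/2})$ in the $C^1$-norm.

\begin{theorem}[Donaldson \cite{Do96}, Auroux \cite{Au97}]\label{don}
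Let $0<N<m$ and $\varepsilon>0$, and let $s_k$ be asymptotically holomorphic sections of $\C^{m-N}\otimes\mathcal L^k$. For large $k$ there is a section $s_k'$, transverse to zero and $\varepsilon$-close to $s_k$ in the $C^1$-norm of $kg$, whose zero set $Z$ is a symplectic submanifold of dimension $2N$. Moreover $Z$ is Poincar\'e dual to a positive multiple of $[\omega]^{m-N}$, and the inclusion $Z\to X$ is $N$-connected.
\end{theorem}

We call such a $Z$ a \emph{Donaldson submanifold}.

\begin{theorem}[Gromov, {\cite[3.4.2]{Gr86}}]\label{gro}
Let $Y$ and $X$ be closed symplectic manifolds with $0<2\dim Y<\dim X$. A continuous map $f:Y\to X$ with $f^*[\omega_X]=[\omega_Y]$ can be $C^0$-approximated by embeddings which pull $\omega_X$ back to $\omega_Y$.
\end{theorem}

In this range of dimensions, the formal hypotheses of Gromov's $h$-principle hold by general position and the connectivity of Stiefel manifolds.

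\section{Liouville domains and their fillings}\label{s5}

In this section $N\geq4$. A trivialization of $TY\oplus\R$ is a stable framing of $Y$, and null-bordisms are taken in the framed sense.

\begin{lemma}\label{necks}
For $1\leq p<N$ there is a Liouville domain $W_p$ of dimension $2N$, diffeomorphic to $P_p\times D^p$ with $P_p$ closed and connected. Its tangent bundle has a symplectic trivialization for which each boundary component is null-bordant.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We recall the domains of \cite{MNW13}. Let $l\geq2$. The integers of a totally real number field of degree $l$ form a lattice in $\R^l$. Let $\T^l$ be the quotient, with coordinates $\theta_0,\dots,\theta_{l-1}$. By Dirichlet's theorem, the logarithms of the totally positive units form a lattice in $\R^{l-1}=\{t_0+\dots+t_{l-1}=0\}$. Let $\Gamma$ be a subgroup of finite index in it. It acts on $\T^l\times\R^{l-1}$ by $(\theta_i,t_i)\mapsto(e^{\gamma_i}\theta_i,t_i+\gamma_i)$. The quotient $P$ is a $\T^l$-bundle over the torus $B=\R^{l-1}/\Gamma$, and the forms $\alpha_i=e^{-t_i}d\theta_i$ descend to it. On $P\times[-1,1]$, with last coordinate $s$, put
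\[
\lambda=s\alpha_0+\alpha_1+\dots+\alpha_{l-1}.
\]
In the coordinates $u_0=se^{-t_0}$ and $u_i=e^{-t_i}$ for $i\geq1$, we have $\lambda=\sum u_id\theta_i$ and $s=u_0\cdots u_{l-1}$. So $d\lambda$ is symplectic, and the derivative of $s$ along the Liouville field $\sum u_i\partial_{u_i}$ is $ls$. Thus we have a Liouville domain. The expression
\[
d\lambda=(ds-s\,dt_0)\wedge\alpha_0-\sum_{i\geq1}dt_i\wedge\alpha_i
\]
exhibits a symplectic coframe. On each boundary component it differs by a constant matrix from the coframe formed by $ds$, the $dt_i$ with $i\geq1$, and the $\alpha_i$.

For $p\geq2$, let $W_p$ be the product of this domain, for $l=N-p+1$, with the unit cotangent disc bundle of $\T^{p-1}$, with corners rounded. Its boundary is connected, and $W_p$ itself is a null-bordism.

\textbf{Step 2.} For $p=1$ take $l=N$. We must choose $\Gamma$ so that $P$, framed by the $dt_i$ and $\alpha_i$, is null-bordant. The forms $\alpha_i$ frame the fibres of $P\to B$. By the Pontryagin--Thom construction, this bundle defines a stable cohomotopy class $\tau\in\pi_s^{-N}(B)$, and the bordism class of $P$ is obtained by evaluating $\tau$ on the framed manifold $B$. The stable splitting of a torus gives
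\[
\pi_s^{-N}(B)=\bigoplus_{I\subset\{1,\dots,N-1\}}\pi^s_{N+|I|},
\]
which is a finite group. Replacing $\Gamma$ by $m\Gamma$ pulls the bundle back along multiplication by $m$ on $B$. This multiplies the $I$-component of $\tau$ by $m^{|I|}$. For suitable $m$, only the component with $I=\emptyset$ remains. That component is the class of the fibre $\T^N$ with a translation invariant framing. It is the $N$-th power of the Hopf class in $\pi_1^s$, which vanishes for $N\geq4$.
\end{proof}

\begin{lemma}\label{fill}
Let $Y$ be a closed connected contact manifold of dimension $2N-1$. Suppose that $TY\oplus\R$ has a complex trivialization for which $Y$ is null-bordant. Then there is a Weinstein cobordism $C$ from $Y$ to the boundary of a Weinstein domain $V$, such that $TV$ is a trivial complex bundle and $C$, $V$ and $\partial V$ are $(N-2)$-connected.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $U$ be a null-bordism of $Y$. By framed surgery we may assume that $U$ is $(N-1)$-connected. Split it as $U=V_0\cup_{Y_1}C_0$, where $V_0$ is a union of handles of index at most $N$, and $C_0$ is built on $Y_1=\partial V_0$ from handles of index at least $N$. The inclusions $V_0\to U$, $Y_1\to V_0$ and $Y_1\to C_0$ are $(N-1)$-connected. So $V_0$, $Y_1$ and $C_0$ are $(N-2)$-connected.

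We can insert a cancelling pair of handles of indices $(N,N+1)$ or $(N-1,N)$, giving the first handle to $V_0$ and the second to $C_0$. This changes $\chi(V_0)$ by $(-1)^N$ or $(-1)^{N-1}$. Hence $\chi(V_0)$ can be made equal to any integer.

\textbf{Step 2.} Turn $C_0$ upside down. It becomes a framed cobordism from $Y$ to $Y_1$, with handles of index at most $N$. Since $SO/SO(2N)$ is $(2N-1)$-connected, the stable framings come from trivializations of $TV_0$ and $TC_0$, the latter extending the given one along $Y$.

These induce two stably homotopic trivializations of $TY_1\oplus\R$. There is a single obstruction $o\in\pi_{2N}(SO/SO(2N))=\mathbb Z$ to compressing the stable homotopy. Thus, up to homotopy, the two trivializations differ on a ball by $o$ times the clutching map of $TS^{2N}$. The degrees of the normal vector, as a map $Y_1\to S^{2N-1}$, in the two trivializations therefore differ by $\pm2o$. By Hopf's theorem these degrees are $\chi(V_0)$ and $d_0+\chi(C_0)$, where $d_0$ is the corresponding degree for $Y$. As $\chi(Y_1)=0$, we get
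\[
\pm2o=2\chi(V_0)-\chi(U)-d_0 .
\]
So $\chi(U)+d_0$ is even, and by Step 1 we can choose the splitting so that $o=0$.

\textbf{Step 3.} The trivializations define almost complex structures on $V_0$ and $C_0$. By Theorem \ref{eli}, $V_0$ is a Weinstein domain and $C_0$ is a Weinstein cobordism starting at the contact manifold $Y$. By Step 2, the two contact structures induced on $Y_1$ are homotopic as almost contact structures. Attaching the two cobordisms of Theorem \ref{laz} to $V_0$ and $C_0$ gives $V$ and $C$.
\end{proof}

\begin{lemma}\label{model}
Let $X$ be a closed rational symplectic manifold of dimension $4N+2$. Let $V_\mu$ be finitely many connected Weinstein domains of dimension $2N$ with trivial complex tangent bundles. Then some Donaldson submanifold $Z\subset X$ of dimension $2N$ contains disjoint Liouville domains diffeomorphic to the $V_\mu$, with boundaries contactomorphic to the $\partial V_\mu$.
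\end{lemma}

\begin{proof}
We treat one domain $V$. For several, add the sections constructed below in disjoint charts.

By Theorem \ref{stein}, $V$ lies symplectically in a closed complex submanifold $S\subset\C^{2N+1}$ of complex dimension $N$, with $S\simeq V$. The normal bundle of $S$ is stably trivial of rank $N+1$, and $S$ has the homotopy type of a complex of dimension at most $N$. So the normal bundle is trivial, and it is holomorphically trivial by the Oka--Grauert principle. By Cartan's Theorem B, a frame of the conormal bundle lifts to an entire map $\Phi:\C^{2N+1}\to\C^{N+1}$ which vanishes on $S$ and is a submersion along $S$.

Fix a ball $B$ containing $V$ in its interior. Extend the Liouville form of $V$ to a primitive $\lambda$ of the standard symplectic form on a neighbourhood of $V$ in $\C^{2N+1}$. Suppose that a smooth map is sufficiently $C^1$-close to $\Phi$ on $B$. Then its zero set contains the image of an embedding $\psi$ of $V$ that is $C^1$-close to the inclusion. The forms $\psi^*\lambda$ and $\psi^*d\lambda$ are $C^0$-close to $\lambda|_V$ and $d\lambda|_V$. So the segment from $\lambda|_V$ to $\psi^*\lambda$ consists of Liouville domain structures. By Gray's theorem, $\psi(V)$ is a Liouville domain with boundary contactomorphic to $\partial V$.

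Choose a Darboux chart on $X$ with coordinate $z$, and an almost complex structure which is standard in the chart. There $\mathcal L^k$ has a holomorphic section $\sigma_k$ of norm $e^{-k|z|^2/4}$. Let $\Phi_0$ be a polynomial map very close to $\Phi$ on $B$, and let $\beta$ be a cut-off function in the chart equal to $1$ near $0$. By the Gaussian decay, the sections
\[
s_k=\beta(z)\,\Phi_0(\sqrt k\,z)\,\sigma_k
\]
are asymptotically holomorphic. Apply Theorem \ref{don} with $\varepsilon$ small. In the coordinate $w=\sqrt k\,z$, the form $k\omega$ is standard and $s'_k/\sigma_k$ is $C^1$-close to $\Phi$ on $B$. The previous paragraph now applies.
\end{proof}

\section{Lefschetz kernels of symplectic blow-ups}\label{s6}

Let $X$ be a closed symplectic manifold of dimension $2N$. By Poincar\'e duality, its Lefschetz kernel $\sK^k(X)$ is the radical of the form
\[
Q(x,x')=\int_Xx\,x'\,\omega^{N-k}\qquad\text{on }H^k(X).
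\]
Let $Y\subset X$ be a closed connected symplectic submanifold of dimension $2y$ and codimension $2r\geq4$. Let $\widetilde X$ be the blow-up along $Y$, and let $-a$ be the class of the exceptional divisor. We use the following facts, see \cite{Mc84} and \cite[Section 1]{Ca07}. For all small $\epsilon>0$, $\widetilde X$ has a symplectic form in the class $[\omega]+\epsilon a$, equal to $\omega$ outside a small neighbourhood of $Y$. The fundamental group is unchanged. For $k<r$,
\[
H^k(\widetilde X)=H^k(X)\oplus\bigoplus_{j\geq1}a^jH^{k-2j}(Y).
\]
For $x\in H^*(X)$, the product $ax$ depends only on $x|_Y$. For $j\geq1$ and $z\in H^*(Y)$, we have $\int_{\widetilde X}a^jz=-\int_Yz\,s_{j-r}$. Here $s_i\in H^{2i}(Y)$ are the Segre classes of the normal bundle, with $s_0=1$ and $s_i=0$ for $i<0$.

\begin{lemma}\label{blow}
Suppose that $[\omega]|_Y$ is a K\"ahler class for some complex structure on $Y$. Let $k<r$, and suppose that the restriction $\sK^k(X)\to H^k(Y)$ is either zero or surjective. Then, for all small $\epsilon>0$,
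\[
\sK^k(\widetilde X)=\{x\in\sK^k(X):x|_Y=0\}.
\]
On this subspace, the powers of the Lefschetz operators of $X$ and $\widetilde X$ agree.
\end{lemma}

\begin{proof}
Call the right hand side $K_0$. For $x\in K_0$ we have $ax=0$. This proves the last assertion and the inclusion $K_0\subset\sK^k(\widetilde X)$.

Write $\sK^k(X)=K_0\oplus K_1$ and $H^k(X)=\sK^k(X)\oplus G$. Then $Q$ is nondegenerate on $G$, and $K_1$ is either zero or isomorphic to $H^k(Y)$ by restriction. Put $E=K_1\oplus\bigoplus_{j\geq1}a^jH^{k-2j}(Y)$. It suffices to show that the form $\widetilde Q$ of $\widetilde X$ is nondegenerate on $G\oplus E$.

Write a class of $H^k(X)$ with restriction $z$ as $a^0z$. Expanding $([\omega]+\epsilon a)^{N-k}$ gives
\[
\widetilde Q(a^jz,a^{j'}z')=Q_0-\epsilon^{r-j-j'}\left(\binom{N-k}{r-j-j'}\int_Yzz'\omega^{y-k+j+j'}+O(\epsilon)\right).
\]
Here $Q_0$ is the value of $Q$ if $j=j'=0$, and is zero otherwise. The binomial coefficient vanishes when the exponent of $\omega$ is negative. Note that $Q_0=0$ whenever one argument lies in $E$.

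Rescale each element $a^jz$ of $E$ by $\epsilon^{j-r/2}$, and leave $G$ unchanged. The pairings between $G$ and $E$ become $O(\epsilon^{r/2})$. So, as $\epsilon\to0$, the rescaled form tends to the orthogonal sum of $Q|_G$ and the form
\[
(a^jz,a^{j'}z')\mapsto-\binom{N-k}{r-j-j'}\int_Yzz'\omega^{y-k+j+j'}
\]
on $E$. Let $h$ denote the hyperplane class of a projective space, and give the products below the K\"ahler class $[\omega]+h$. If $K_1\neq0$, the map $a^jz\mapsto h^jz$ identifies this form with minus the form $Q$ on $H^k(Y\times\CP^r)$. If $K_1=0$, the map $a^jz\mapsto h^{j-1}z$ identifies it with minus the form $Q$ on $H^{k-2}(Y\times\CP^{r-2})$. Both are nondegenerate by the Hard Lefschetz theorem.
\end{proof}

\section{Symplectic and $K$-contact manifolds with prescribed blocks}\label{s7}

Fix $n\geq2$. We first record the low blocks of a $2n$-manifold by numbers which also make sense in higher dimensions.

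Let $X$ be a closed connected symplectic manifold of dimension $2N\geq2n$. Put $j^*=j$ for $j\leq n$, and $j^*=j+2(N-n)$ for $j>n$. For integers $i\equiv j\pmod 2$ with $1\leq i<j\leq2n-i$, let
\[
K_{i,j}(X)=\ker\left(L^{(j^*-i)/2}:H^i(X)\to H^{j^*}(X)\right)\subset\sK^i(X).
\]
Note that $i\leq n-1$ and $K_{i,2n-i}(X)=\sK^i(X)$. Let $\kappa(X)$ be the array of dimensions $\kappa_{i,j}=\dim K_{i,j}(X)$. Then $\kappa_{i,j}$ is the number of blocks $J[p,q]$ of $H^*(X)$ with $p\equiv i\pmod 2$ and $p\leq i\leq q<j^*$. All of these are low blocks of $X$.

When $N=n$, this relation can be inverted. For $p\geq1$ and $p+q<2n$,
\begin{equation}\label{invert}
m_{p,q}=\kappa_{p,q+2}-\kappa_{p,q}-\kappa_{p-2,q+2}+\kappa_{p-2,q},
\end{equation}
where $\kappa_{i,j}$ is read as zero if $i\leq0$ or $j=i$. We write $\kappa^{p,q}$ for the array of the single low block $J[p,q]$ when $N=n$. Its entry $\kappa^{p,q}_{i,j}$ is $1$ if $p\equiv i\pmod 2$ and $p\leq i\leq q<j$, and is $0$ otherwise.

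\begin{lemma}\label{cut}
If $Z\subset X$ is a Donaldson submanifold of dimension at least $2n$, then $\kappa(Z)=\kappa(X)$.
\end{lemma}

\begin{proof}
Restriction to $Z$ is bijective in degrees below $n$ and injective in degree $n$. This settles the case $j\leq n$. For $j>n$, Poincar\'e duality gives
\begin{equation}\label{pairing}
K_{i,j}(X)=\Big\{x\in H^i(X):\int_Xx\,x'\,\omega^{(j^*-i)/2}=0\ \text{ for all }x'\in H^{2n-j}(X)\Big\}.
\end{equation}
The corresponding integrals over $Z$ differ from these by a positive factor.
\end{proof}

\begin{proposition}\label{sum}
Put $N=2n+4$. Let $X_1,\dots,X_r$, with $r\geq0$, be closed connected rational symplectic manifolds of dimension $4N+2$. Let $t_1,\dots,t_{n-1}$ be nonnegative integers. Then there is a closed connected rational symplectic manifold $X$ of dimension $2n$ with
\[
\kappa(X)=\sum_{\nu=1}^r\kappa(X_\nu)+\sum_{p=1}^{n-1}t_p\,\kappa^{p,p}.
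\]
If $t_1=0$ and all $X_\nu$ are simply connected, then $X$ is simply connected.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We choose the necks. Let $\widehat W_p$ be obtained from the domain $W_p$ of Lemma \ref{necks} by collapsing each boundary component to its own point. Then $\widehat W_1$ is the suspension of $P_1$. For $p\geq2$, $\widehat W_p$ is the $p$-fold suspension of $P_p$ with a disjoint base point, so its reduced cohomology vanishes below degree $p$ and is $\R$ in degree $p$. All these spaces are simply connected suspensions.

Let $W$ be the disjoint union of $r+t_1$ copies of $W_1$ and of $w_p$ copies of $W_p$ for $2\leq p\leq n-1$. Let $\Xi$ be the wedge of the corresponding spaces $\widehat W_p$ and of $t_1$ circles. Put $T^k=H^k(\Xi)$ for $k>0$. Then $\dim T^1=t_1$. We choose $w_2,w_3,\dots$ successively so that each $\dim T^p-t_p$ is even and nonnegative.

\textbf{Step 2.} We glue. Apply Lemma \ref{fill} to each boundary component $Y_\mu$ of $W$, obtaining $C_\mu$ and $V_\mu$. For $1\leq\nu\leq r$, assign one boundary component of the $\nu$-th copy of $W_1$ to $X_\nu$. Assign all other boundary components to $X_0=\CP^{2N+1}$. By Lemma \ref{model}, each $X_\nu$ has a Donaldson submanifold $(Z_\nu,\omega_\nu)$ of dimension $2N$ containing disjoint copies of the $V_\mu$ assigned to it. Let $Z_\nu^\circ$ be the complement of their interiors.

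The Liouville domain $W\cup\bigcup C_\mu$ has boundary contactomorphic to the concave boundary of $\bigsqcup Z_\nu^\circ$. Multiply its Liouville form by a small constant, and attach pieces of the symplectization so that the contact forms match. Gluing then gives a closed connected symplectic manifold of dimension $2N$,
\[
(X',\omega')=W\cup\bigcup_\mu C_\mu\cup\bigcup_{\nu=0}^rZ_\nu^\circ .
\]

\textbf{Step 3.} We compute $\kappa(X')$. Collapse each $C_\mu\subset X'$ to a point to get a space $\overline X$. Collapse each $V_\mu\subset Z_\nu$ to a point to get $\overline Z_\nu$. The collapsed sets are $(N-2)$-connected, so the maps $X'\to\overline X$ and $Z_\nu\to\overline Z_\nu$ are $(N-1)$-connected. The space $\overline X$ consists of the $\overline Z_\nu$ and the copies of the $\widehat W_p$, joined at points. Its incidence graph is connected and has first Betti number $t_1$. Hence
\[
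\overline X\simeq\overline Z_0\vee\dots\vee\overline Z_r\vee\Xi .
\]
In particular, $\pi_1(X')$ is the free product of the $\pi_1(X_\nu)$ and a free group of rank $t_1$, and
\[
H^k(X')=H^k(Z_0)\oplus\dots\oplus H^k(Z_r)\oplus T^k,\qquad 0<k\leq N-2 .
\]
The maps $Z_\nu^\circ\to\overline Z_\nu$, and the maps from the components of $W\cup\bigcup C_\mu$ to the $\widehat W_p$, are also $(N-1)$-connected. Since $\omega'$ is $\omega_\nu$ on $Z_\nu^\circ$ and is exact on $W\cup\bigcup C_\mu$, we get $[\omega']=([\omega_0],\dots,[\omega_r],0)$. So $X'$ is rational.

Products of classes from different wedge summands vanish. In particular $L$ kills $T^k$. The fundamental class of $X'$ maps to the sum of the fundamental classes of the pieces of $\overline X$. So the pairings in \eqref{pairing} are the orthogonal sums of those of the $Z_\nu$ and of the zero pairing on $T^*$. Since $\kappa(Z_0)=\kappa(\CP^{2N+1})=0$, we conclude that
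\begin{equation}\label{kernels}
K_{i,j}(X')=K_{i,j}(Z_1)\oplus\dots\oplus K_{i,j}(Z_r)\oplus T^i .
\end{equation}

\textbf{Step 4.} We remove the surplus in $T^p$, for $2\leq p\leq n-1$. The rational Hurewicz map of a simply connected suspension is onto. So there are $\dim T^p-t_p$ maps $S^p\to\Xi$ with linearly independent homology classes.

If $p$ is even, take for each of these spheres a copy of $Y=\CP^{p/2}$, with a closed disc $D^p\subset Y$. If $p$ is odd, group the spheres in pairs. For each pair take $Y=\T^2\times\CP^{(p-1)/2}$, with two disjoint copies of $S^1\times D^p$ whose cores form a basis of $H_1(Y)$. This is possible since $\dim Y\geq4$. In both cases $\dim Y\leq n$.

Deform a projective embedding $Y\to\CP^{2N+1}$ to a map $g:Y\to Z_0$. Then $g^*[\omega_0]$ is a K\"ahler class. Since $Z_0$ is simply connected, we may assume that $g$ sends the chosen subsets of $Y$ to the base point. Define $Y\to Z_0\vee\Xi$ to be $g$ outside these subsets. On each of them, let it be the projection to $D^p/\partial D^p=S^p$ followed by the corresponding map $S^p\to\Xi$. Compose with the map to $\overline X$, and lift up to homotopy to $f:Y\to X'$.

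By construction, $f^*[\omega']=g^*[\omega_0]$. The map $f^*$ vanishes on $H^k(Z_\nu)$ for $\nu\geq1$ and $k>0$, and on $T^k$ for $k\neq p$. The Thom classes of the chosen subsets form a basis of $H^p(Y)$. So $f^*:T^p\to H^p(Y)$ is onto, and its kernel is the annihilator of the one or two spheres used.

By general position and Theorem \ref{gro}, all these maps $f$ are homotopic to symplectic embeddings with disjoint images. Blow up the images one at a time, with small rational parameters. The codimensions exceed $2n$, so Lemma \ref{blow} is available in all degrees $k\leq n-1$. Its hypothesis holds at the first stage by \eqref{kernels}. Its conclusion is that \eqref{kernels} persists, with $T^p$ replaced by the annihilator of the spheres used so far. The spheres are linearly independent, so the hypothesis holds again at the next stage. We end with a rational symplectic manifold $X''$ with the same fundamental group as $X'$ and with
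\[
\kappa(X'')=\sum_{\nu=1}^r\kappa(Z_\nu)+\sum_{p=1}^{n-1}t_p\,\kappa^{p,p}.
\]

\textbf{Step 5.} Let $X$ be a Donaldson submanifold of $X''$ of dimension $2n$. Since $n\geq2$, it has the same fundamental group as $X''$. Lemma \ref{cut}, applied to $X\subset X''$ and to each $Z_\nu\subset X_\nu$, finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $n\geq2$. Let a cardinal number $m_{p,q}$ be given for each pair $0\leq p\leq q\leq2n$ with $p\equiv q\pmod 2$ and $p+q\neq2n$. The following statements are equivalent.
\begin{enumerate}
\item[1)] The $m_{p,q}$ are finite, $m_{p,q}=m_{2n-q,2n-p}$, and $m_{0,q}=0$ for all $q<2n$.
\item[2)] They are the multiplicities of the non-centered blocks in the cohomology of a closed connected symplectic manifold of dimension $2n$.
\item[3)] They are the multiplicities of the non-centered blocks in the basic cohomology of a compact connected $K$-contact manifold of dimension $2n+1$.
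\end{enumerate}
If in addition $m_{1,q}=0$ for all $q<2n-1$, then the manifolds in 2) and 3) can be chosen simply connected.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We show that each of 2) and 3) implies 1). In both cases the cohomology is finite dimensional, and it has a Poincar\'e pairing between degrees $k$ and $2n-k$ for which $L$ is self-adjoint. For $K$-contact manifolds the pairing is $\int\eta\wedge\alpha\wedge\beta$, see \cite[Section 7.2]{BG08}. This gives the symmetry. The cohomology in degree zero is $\R$ and $[\omega]^n\neq0$, so the only block beginning in degree zero is $J[0,2n]$.

\textbf{Step 2.} We realize one low block in high dimension. For $1\leq p<e$, apply Proposition \ref{sum} with $e$ in place of $n$, with $r=0$, $t_p=1$ and all other $t_i$ zero. By \eqref{invert}, we get a rational symplectic manifold $A_{p,e}$ of dimension $2e$ whose only low block is one copy of $J[p,p]$. It is simply connected if $p\geq2$.

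By the Clebsch--Gordan rule, $J[p',q']\otimes H^*(\CP^c)$ is a sum of blocks $J[p'',q'']$ with $p''+q''=p'+q'+2c$. So the low blocks of $A_{p,e}\times\CP^c$ come only from the low block of $A_{p,e}$. They consist of one copy of $J[p,p+2c]$.

Now return to the given $n$, and put $N'=4n+9$, so that $2N'$ is the dimension required in Proposition \ref{sum}. Let $p\geq1$ and $p+q<2n$, and put $l=(q-p)/2$. Then $p<n-l$. Define
\[
X_{p,q}=\begin{cases}A_{p,N'-l}\times\CP^{l}&\text{if }q\leq n,\\ A_{p,n-l}\times\CP^{N'-n+l}&\text{if }q>n.\end{cases}
\]
This manifold has dimension $2N'$, and its only low block is $J[p,q^*]$, where $q^*$ is computed for this dimension. The map $j\mapsto j^*$ is strictly increasing and fixes all $i\leq n$. Hence $p\leq i\leq q^*<j^*$ is equivalent to $p\leq i\leq q<j$, and $\kappa(X_{p,q})=\kappa^{p,q}$.

\textbf{Step 3.} Assume 1). Apply Proposition \ref{sum}, with all $t_i=0$, to the family consisting of $m_{p,q}$ copies of $X_{p,q}$ for each low block with $p\geq1$. We obtain a closed connected rational symplectic $2n$-manifold $X$ with $\kappa(X)=\sum m_{p,q}\kappa^{p,q}$. By \eqref{invert} its low blocks are as prescribed. By Step 1, so are its high blocks. If no $X_{1,q}$ is used, then $X$ is simply connected. This proves 2).

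Rescale $[\omega]$ to an indivisible integral class. The Boothby--Wang circle bundle with this Euler class is $K$-contact, and its basic complex is the de Rham complex of $X$. If $X$ is simply connected, then the Euler class takes the value $1$ on some sphere, so the total space is simply connected. This proves 3).
\end{proof}

The multiplicities of the centered blocks are not prescribed in Theorem \ref{main}. By Theorem \ref{structure}, they only count summands on which $d$ and $\delta$ both vanish.

\begin{corollary}\label{last}
Let $n\geq2$. The following statements hold for closed connected symplectic $2n$-manifolds, and also for the basic forms of compact connected $K$-contact $(2n+1)$-manifolds.
\begin{enumerate}
\item[a)] Every sequence $(k_1,\dots,k_{n-1})$ of nonnegative integers occurs as $(\dim\sK^1,\dots,\dim\sK^{n-1})$. If $k_1=0$, it occurs on a simply connected manifold.
\item[b)] A sequence of integers $(\Delta_0,\dots,\Delta_{2n})$ occurs as $(\dim\sD^0,\dots,\dim\sD^{2n})$ if and only if
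\[
0=\Delta_0=\Delta_1\leq\Delta_2\leq\dots\leq\Delta_n,\qquad\Delta_{2n+1-k}=\Delta_k\quad(1\leq k\leq n).
\]
\item[c)] For every $1\leq s\leq n-2$ there is a simply connected example which is $s$-Lefschetz but not $(s+1)$-Lefschetz.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{contrib}, the block $J[p,2n-2-p]$ contributes to $\sK^p$ only. For a), apply Theorem \ref{main} with $k_p$ copies of this block and of its reflection. Statement b) follows from a), Corollary \ref{onedegree} and $\sK^0=0$. Statement c) is a special case of a).
\end{proof}

By \cite[Theorem 6.3]{Li16}, the $K$-contact manifolds in c) are also $s$-Lefschetz but not $(s+1)$-Lefschetz in the sense of the contact Lefschetz maps on de Rham cohomology. Taking $n=s+2$ extends the existence statement of \cite[Theorem 8.5]{Li16} for such manifolds from even $s$ to all $s\geq1$.

\end{document}
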